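\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A short proof of the equivalences between GIT quotients of Landau-Ginzburg B-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Segal showed that the two GIT quotients of a vector space by a Calabi-Yau action of $\C^*$, equipped with any superpotential, have quasi-equivalent categories of B-branes, with one quasi-equivalence for each integer. We give an elementary proof. If the action has $m$ positive weights, then a brane on the positive quotient is moved into the grade restriction window by taking $m-1$ cokernels and then $m-1$ kernels. The argument stays among vector bundles, and rests on \v{C}ech cohomology and one Koszul complex.
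\end{abstract}

\tableofcontents

\section{Introduction}

Let $\C^*$ act on a vector space $V$ with weights summing to zero, and let $W$ be an invariant polynomial. The stack $\cX=[V/\C^*]$ contains two GIT quotients $X_+$ and $X_-$, and after a choice of R-charge each has a dg-category of B-branes. Segal \cite[Theorem 3.3]{Se} constructed a family of quasi-equivalences
$$Br(X_+,W)\simeq Br(X_-,W)$$
indexed by $\Z$. Together with Shipman's work \cite{Sh}, this gives a geometric explanation of Orlov's theorem on Calabi-Yau hypersurfaces \cite{Or}.

The equivalences come from the grade restriction rule of Herbst, Hori and Page \cite{HHP}. Write $d$ for the sum of the positive weights. The branes on $\cX$ that are built from $d$ consecutive line bundles form a subcategory, called a \emph{window}, and the assertion is that a window restricts quasi-equivalently to either quotient. Full faithfulness is a quick cohomology calculation. The real problem is to replace an arbitrary brane on $X_+$ by one that comes from the window.

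We know of three ways in which this has been done. Segal takes a finite resolution of the underlying bundle, corrects its differential order by order until the square is $W$, and identifies the result with the original brane by a spectral sequence of dg-algebras. Halpern-Leistner \cite{HL} and Ballard, Favero and Katzarkov \cite{BFK}, who treat far more general quotients, extend an object over the unstable locus and adjust its weights there using objects supported on that locus. Finally, one can treat $W=0$ with a tilting bundle and then transfer the result to factorizations, using the theory of \cite{BDFIK}, \cite{OT} and \cite{Hi}. This last route is the quickest to state. Behind it lie the tilting equivalence, the finite global dimension of the tilting algebra, derived functors between derived categories of factorizations, and the comparison of those categories with $Br$.

The proof given here needs none of these tools, and does not assume the case $W=0$. If the middle term of a short exact sequence of branes is contractible, then the outer terms agree up to a shift. So we may replace a brane by a suitable cokernel or kernel, and such an object inherits a differential with square $W$, leaving no equation to solve. We take cokernels until the higher cohomology of the bundle vanishes, and then kernels until a sequence of bundles splits. Both processes stop for the same reason: $X_+$ is covered by finitely many affine charts.

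The ingredients are old. The contractible branes that we use appear in Positselski \cite[\S 3.6]{Po}, and they serve to resolve factorizations in \cite[\S 2]{Sh} and \cite[\S 2]{BDFIK}, which are the closest precedents for our method. Our Koszul argument is a weighted form of the Castelnuovo-Mumford lemma \cite[Lecture 14]{Mu}. Quillen \cite[\S 8]{Qu} resolves regular sheaves by repeatedly taking kernels, and Burke and Walker \cite{BW} apply regularity to matrix factorizations. Going out along one resolution and back along another is familiar from Cohen-Macaulay approximation \cite{AB}. The functors, and the proof that they are fully faithful, are Segal's. What we believe to be new is the combination of these ideas into a direct proof of essential surjectivity.

Section \ref{sketch} illustrates the argument in one example. In Section \ref{LGmodels} we recall the category of B-branes and prove two formal lemmas. In Section \ref{quotients} we collect the facts we need about $X_+$, and in Section \ref{quasiequivalences} we prove the theorem.

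\subsection{A sketch for the three-fold flop}\label{sketch}

Take weights $(1,1,-1,-1)$, any $W$, and the window $\{\cO(-1),\cO\}$. Here $X_+$ has two affine charts, so $H^2$ of every bundle vanishes. Starting from a brane $E$ we form three exact sequences of branes with contractible middle terms:
\begin{gather*}
0\to E\to C\to Q\to 0,\\
0\to P\to C'\to Q\to 0,\\
0\to N\to C''\to P\to 0.
\end{gather*}
We build $C$ from line bundles of non-negative degree. Then $H^1(Q(k))=H^2(E(k))=0$ for $k\geq 0$, and the Koszul complex shows that this vanishing lets us build $C'$ and $C''$ from $\cO(-1)$ and $\cO$ alone, with $P$ and $N$ inheriting the same vanishing. For the underlying bundles we get
$$\Ext^1(P,N)=\Ext^2(Q,N)=0.$$
So the bundle $P$ is a summand of $C''$ and lies in the window, while $E\simeq Q[-1]\simeq P$ as branes. The general case differs only in the number of sequences.

\section{Landau-Ginzburg B-models}\label{LGmodels}

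We recall the definitions of \cite[\S 2]{Se} for the spaces that concern us. Let $U$ be a variety with commuting actions of two one-dimensional tori, the gauge group $\C^*_G$ and the R-charge group $\C^*_R$. Put $X=[U/\C^*_G]$, and let $W$ be a gauge-invariant function of R-charge 2. (Segal also requires $-1\in\C^*_R$ to act trivially on $X$. This will play no part.)

A \emph{bundle} on $X$ will mean a finite-rank algebraic vector bundle on $U$, equivariant for both tori. Maps of bundles are gauge-invariant, and have R-charge 0 unless we say otherwise. We write $E[n]$ for $E$ with its R-charges lowered by $n$. The cohomology $H^p(E)$ is the gauge-invariant part of $H^p(U,E)$, and $\Ext^p(E,F)=H^p(E^\vee\otimes F)$. These spaces are graded by R-charge, and they always refer to bundles, ignoring any differential.

\begin{defn}
A \emph{B-brane} on $(X,W)$ is a bundle $E$ with an endomorphism $d_E$ of R-charge 1 such that $d_E^2=W\id_E$. For branes $E$ and $F$, the bundle $\sHom(E,F)$ has the differential
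$$f\mapsto d_Ff-(-1)^{|f|}fd_E,$$
where $|f|$ is the R-charge. Fix a finite cover of $U$ by affine open sets invariant under both tori. The dg-category $Br(X,W)$ has the branes as objects, and $\Hom_{Br}(E,F)$ is the total complex of gauge-invariant alternating \v{C}ech cochains of $\sHom(E,F)$. Composition is the cup product.
\end{defn}

This is the \v{C}ech version of Segal's definition, and up to quasi-equivalence it does not depend on the cover \cite[\S 2]{Sh}. We write $E\simeq F$ for isomorphism in the homotopy category. The shift $E[1]$ carries the differential $-d_E$, and shifting preserves $\simeq$.

An \emph{exact sequence of branes} is an exact sequence of bundles whose maps commute with the differentials. A brane $C$ is \emph{contractible} if $\id_C=d_Ch+hd_C$ for an endomorphism $h$ of R-charge $-1$. In that case $\Hom_{Br}(D,C)$ is acyclic for every brane $D$.

\begin{lem}\label{rotate}
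If $0\to E'\to C\to E\to 0$ is an exact sequence of branes and $C$ is contractible, then $E\simeq E'[1]$.
\end{lem}
\begin{proof}
For each brane $D$ the functor $\Hom_{Br}(D,-)$ takes short exact sequences of branes to short exact sequences of complexes, since sections over affine sets and torus invariants are both exact. By Yoneda's lemma, a surjection of branes with contractible kernel is therefore an isomorphism in the homotopy category. Now the mapping cone $C\oplus E'[1]$ of $E'\to C$ surjects onto $E'[1]$ with kernel $C$, and onto $E$ with kernel the cone of $\id_{E'}$. Both kernels are contractible.
\end{proof}

Any bundle $F$ gives a brane
$$C(F)=F\oplus F[-1],\qquad d_{C(F)}(u,v)=(Wv,u),$$
which is contracted by $h(u,v)=(v,0)$.

\begin{lem}\label{free}
Let $E$ be a brane and $F$ a bundle.
\begin{enumerate}
\item[(a)] A surjection of bundles $q:F\to E$ extends to an exact sequence of branes $0\to E'\to C(F)\to E\to 0$.
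\item[(b)] A sub-bundle inclusion $j:E\to F$ lifts to an exact sequence of branes $0\to E\to C(F[1])\to E''\to 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Use the maps $(u,v)\mapsto qu+d_Eqv$ and $e\mapsto(jd_Ee,\,je)$. They commute with the differentials because $d_E^2=W\id_E$. The first is surjective on every fibre and the second is injective on every fibre. So the kernel of the first and the cokernel of the second are bundles, and they inherit differentials with square $W$.
\end{proof}

\section{Quotients of a vector space by $\C^*$}\label{quotients}

Let $\C^*_G$ act on a vector space $V$ through $SL(V)$, and fix a commuting action of $\C^*_R$ and a gauge-invariant polynomial $W$ of R-charge 2. We assume that the gauge action is non-trivial, as otherwise both GIT quotients are empty. It grades the ring of functions
$$A=\C[V]=\C[x_1,\dots,x_m,y_1,\dots,y_n,z_1,\dots,z_s]=\bigoplus_{k\in\Z}A_k,$$
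where the $x_i$, $y_i$ and $z_i$ have positive, negative and zero degree respectively. Put
$$a_i=\deg x_i,\qquad d=a_1+\dots+a_m.$$
The degrees of the $y_i$ then add up to $-d$. The GIT quotients are the open substacks
$$\iota_\pm:X_\pm\into\cX=[V/\C^*_G]$$
given by $x\neq0$ and by $y\neq 0$. All three stacks carry line bundles $\cO(k)$, whose sections are the functions of degree $k$.

To define $Br(\cX,W)$ we cover $V$ by itself, so morphisms on $\cX$ are just global sections of $\sHom$. On $X_+$ any finite invariant affine cover will do, for instance the non-vanishing loci of the R-homogeneous components of the $x_i$, and similarly on $X_-$. Regarding a global section as a \v{C}ech 0-cochain gives dg-functors
$$\iota_\pm^*:Br(\cX,W)\to Br(X_\pm,W).$$

We need three standard facts about $X_+$.

\begin{lem}\label{facts}
Let $E$ be a bundle on $X_+$.
\begin{enumerate}
\item[(a)] $H^p(E)=0$ for $p\geq m$.
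\item[(b)] If $k>-d$, then on $X_+$ we have $H^0(\cO(k))=A_k$ and $H^{p}(\cO(k))=0$ for $p>0$.
\item[(c)] $E$ is a quotient of a finite sum of shifts of line bundles $\cO(-k)$ with $k\geq0$. It is also a sub-bundle of a finite sum of shifts of line bundles $\cO(k)$ with $k\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
We can compute cohomology with the $m$ affine sets $\{x_i\neq0\}$, and this gives (a). The augmented \v{C}ech complex
$$A\to\bigoplus_iA[x_i^{-1}]\to\dots\to A[(x_1\cdots x_m)^{-1}]$$
is the tensor product over $\C$ of $\C[y,z]$ and the two-term complexes $\C[x_i]\to\C[x_i^{\pm1}]$. Its cohomology is thus spanned by the monomials in which every $x_i$ has a negative exponent. These have degree at most $-d$, which gives (b).

Over $\{x_i\neq0\}$ the bundle $E$ is generated by finitely many sections that are homogeneous for $\C^*_G$. After multiplication by a high power of $x_i$, each of them extends to an element of some $H^0(E(k))$ with $k\geq0$. The R-homogeneous components of these elements, for all $i$, give the surjection in (c). For the inclusion, apply this to $E^\vee$ and dualize.
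\end{proof}

\subsection{Quasi-equivalences}\label{quasiequivalences}

Fix $t\in\Z$. A \emph{window bundle}, on any of our three stacks, is a direct summand of a finite sum of shifts of
$$\cO(t),\ \cO(t+1),\ \dots,\ \cO(t+d-1).$$
Let $\cG_t\subset Br(\cX,W)$ be the full subcategory of branes whose underlying bundle is a window bundle. This is the same category as Segal's, see Remark \ref{same}.

\begin{thm}[Segal]\label{main}
For every $t\in\Z$, both of the functors
$$Br(X_+,W)\xleftarrow{\ \iota_+^*\ }\cG_t\xrightarrow{\ \iota_-^*\ }Br(X_-,W)$$
are quasi-equivalences. Hence there is a natural family of quasi-equivalences $Br(X_+,W)\simeq Br(X_-,W)$ indexed by $\Z$.
\end{thm}

Inverting the gauge action exchanges $X_+$ with $X_-$ and $\cO(k)$ with $\cO(-k)$. It leaves $d$ unchanged, because the action is through $SL(V)$, so it turns $\cG_t$ into $\cG_{1-d-t}$. It is therefore enough to treat $\iota_+^*$. After tensoring with a line bundle we may also assume that $t=1-d$. From now on, then, we work on $X_+$ and the window is
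$$\cO(1-d),\ \dots,\ \cO(-1),\ \cO.$$

\begin{lem}\label{qff}
The functor $\iota_+^*:\cG_t\to Br(X_+,W)$ is quasi-fully-faithful. Every brane on $X_+$ whose underlying bundle is a window bundle is isomorphic to the restriction of an object of $\cG_t$.
\end{lem}
\begin{proof}
For $E,F\in\cG_t$ the bundle $\sHom(E,F)$ is a summand of a sum of shifts of line bundles $\cO(k)$ with $|k|<d$. By Lemma \ref{facts}(b), its \v{C}ech complex on $X_+$, augmented by its sections on $\cX$, is exact. The cone of $\iota_+^*$ on morphisms is thus the total complex of a double complex that is bounded and exact in the \v{C}ech direction, so it is acyclic.

A brane as in the second statement is given by a sum $T$ of shifted line bundles from the window, an idempotent endomorphism $e$ of $T$, and an endomorphism $\delta=e\delta e$ of R-charge 1 with $\delta^2=We$. By Lemma \ref{facts}(b) the graded endomorphism algebra of $T$ is the same on $\cX$ as on $X_+$. So the same data define a brane on $\cX$.
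\end{proof}

It remains to move an arbitrary brane into the window. We pass through the following variant of Castelnuovo-Mumford regularity.

\begin{defn}
A bundle $E$ on $X_+$ is \emph{regular} if $H^p(E(k))=0$ for all $p>0$ and all $k\geq0$. A brane is regular if its underlying bundle is.
\end{defn}

By Lemma \ref{facts}(b) the line bundle $\cO(k)$ is regular for $k>-d$, so window bundles are regular. It is immediate from the definition that
\begin{equation}\label{orth}
\Ext^{p}(F,E)=0\quad\text{if $p>0$, $F$ is a window bundle and $E$ is regular.}
\end{equation}

\begin{lem}\label{out}
Every brane $E$ on $X_+$ is homotopy equivalent to a regular brane.
\end{lem}
\begin{proof}
Put $Q_0=E$. Lemmas \ref{facts}(c) and \ref{free}(b) give successive exact sequences of branes
$$0\to Q_i\to B_i\to Q_{i+1}\to0$$
with each $B_i$ contractible and regular. For $p>0$ and $k\geq0$, the long exact sequences and Lemma \ref{facts}(a) give
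$$H^p(Q_{m-1}(k))\cong\dots\cong H^{p+m-1}(Q_0(k))=0.$$
So $Q_{m-1}$ is regular, and $E\simeq Q_{m-1}[1-m]$ by Lemma \ref{rotate}.
\end{proof}

\begin{lem}\label{back}
For every regular brane $E$ there is an exact sequence of branes
$$0\to E'\to C\to E\to0$$
in which $E'$ is regular and $C$ is a contractible brane on a window bundle.
\end{lem}
\begin{proof}
Write $M_k=H^0(E(k))$. Inside the graded $A$-module $\bigoplus_{k\in\Z}M_k$, let $N$ be the submodule generated by the $M_k$ with $k\geq0$. By Lemma \ref{facts}(b), the inclusion of Lemma \ref{facts}(c) embeds $N$ in a free $A$-module of finite rank. So $N$ is finitely generated.

The $x_i$ have no common zero on $X_+$, so their Koszul complex gives an exact sequence (in which we ignore R-charge)
$$0\to E(k-d)\to\dots\to\bigoplus_{i<j}E(k-a_i-a_j)\to\bigoplus_iE(k-a_i)\to E(k)\to0.$$
If $k\geq d$ then no term has higher cohomology, so the sequence stays exact on global sections and $M_k=\sum_ix_iM_{k-a_i}$. By induction on $k$, the module $N$ is generated by $M_0,\dots,M_{d-1}$.

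Choose finitely many R-homogeneous generators of $N$ from these $d$ spaces. They define a map $q:F\to E$ from a window bundle, such that $H^0(F(k))\to M_k$ is onto for all $k\geq0$. By Lemma \ref{facts}(c) these $M_k$ generate $E$, so $q$ is surjective. Take the sequence given by Lemma \ref{free}(a), with $C=C(F)$. Both $C$ and $E$ are regular, and $H^0(C(k))\to H^0(E(k))$ is onto for $k\geq0$. The long exact sequence now shows that $E'$ is regular.
\end{proof}

\begin{lem}\label{qes}
The functor $\iota_+^*:\cG_t\to Br(X_+,W)$ is quasi-essentially-surjective.
\end{lem}
\begin{proof}
By Lemma \ref{out} it is enough to consider a regular brane $E_0$. Lemma \ref{back} gives exact sequences of branes
$$0\to E_{i+1}\to C_i\to E_i\to0,\qquad i=0,\dots,m-1,$$
where each $E_{i+1}$ is regular and each $C_i$ is a contractible brane on a window bundle. Apply $\Ext^\bullet(-,E_m)$ to the underlying bundles. By \eqref{orth} and Lemma \ref{facts}(a),
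$$\Ext^1(E_{m-1},E_m)\cong\dots\cong\Ext^m(E_0,E_m)=0.$$
So the map of bundles $C_{m-1}\onto E_{m-1}$ has a gauge-invariant right inverse, whose component of R-charge 0 is again a right inverse. Thus the underlying bundle of $E_{m-1}$ is a summand of $C_{m-1}$, and hence a window bundle. By Lemma \ref{rotate} we have $E_0\simeq E_{m-1}[m-1]$, and by Lemma \ref{qff} this brane comes from $\cG_t$.
\end{proof}

Lemmas \ref{qff} and \ref{qes} prove Theorem \ref{main}.

\begin{rem}\label{same}
Segal defines $\cG_t$ using sums of line bundles, where we allow summands of such sums. There is no difference. Every equivariant algebraic vector bundle on a complex representation of a reductive abelian group is the product of the base with a representation \cite{MMP}. So a bundle on $\cX$ is a sum of shifts of the $\cO(k)$, as is taken for granted in \cite{Se}, and the values of $k$ can be read from the fibre at the origin. The proof above does not use this fact. We mention it to show that our equivalences are exactly Segal's, so that his comparison of their composites with spherical twists applies to them.
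\end{rem}

\begin{rem}
Lemma \ref{out} cannot be skipped. On the flop of Section \ref{sketch} the bundle $\cO(-2)$ is not a quotient of any window bundle, as one sees by restricting to the zero section $\mathbb{P}^1$. For the same reason, the resolutions in \cite[Lemmas 3.5 and 3.6]{Se} must in general be allowed to extend in both directions.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{BDFIK} M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik and L.~Katzarkov, \emph{Resolutions in factorization categories}, Adv. Math. 295 (2016), 195--249. arXiv:1212.3264.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303. arXiv:1203.6643.

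\bibitem{BW} J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher codimension}, arXiv:1205.2552.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912. arXiv:1203.0276.

\bibitem{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $\mathcal{N}=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{Hi} Y.~Hirano, \emph{Equivariant tilting modules, Pfaffian varieties and noncommutative matrix factorizations}, SIGMA 17 (2021), 055. arXiv:2009.12785.

\bibitem{MMP} M.~Masuda, L.~Moser-Jauslin and T.~Petrie, \emph{The equivariant Serre problem for abelian groups}, Topology 35 (1996), 329--334.

\bibitem{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem{OT} C.~Okonek and A.~Teleman, \emph{Graded tilting for gauged Landau-Ginzburg models and geometric applications}, arXiv:1907.10099.

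\bibitem{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no.~996.

\bibitem{Qu} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Se} E.~Segal, \emph{Equivalences between GIT quotients of Landau-Ginzburg B-models}, Comm. Math. Phys. 304 (2011), 411--432. We follow the numbering of the preprint, arXiv:0910.5534.

\bibitem{Sh} I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012), 1365--1389. arXiv:1012.5282.

\end{thebibliography}

\end{document}
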